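\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\case}[1]{\smallskip\noindent\underline{\textbf{Case #1.}}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Schr\"odinger-KdV system by direct contraction]{A direct proof of sharp local well-posedness for the Schr\"odinger-Korteweg-de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger-KdV system, local well-posedness, Bourgain spaces.}
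\subjclass[2020]{35A01, 35Q53, 35Q55}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Correia, Linares and Silva that the Schr\"odinger-Korteweg-de Vries system is locally well-posed in $H^k(\R)\times H^s(\R)$ when $k\ge0$, $-3/4<s<4k$ and $-2<k-s<3$. The solution is obtained by a single contraction, in Bourgain spaces whose weights are modified away from the characteristic curves. No normal form is needed, and the estimates for the coupling terms reduce to pointwise inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main result}
We study the Cauchy problem for
\begin{equation}\tag{NLS-KdV}\label{sys}
\begin{cases}
iu_t+u_{xx}=\alpha uv+\beta|u|^2u\\
v_t+v_{xxx}+\frac12(v^2)_x=\gamma(|u|^2)_x
\end{cases},\qquad (t,x)\in\R\times\R,\quad \alpha,\beta,\gamma\in\R,
\end{equation}
with data $(u_0,v_0)\in H^k(\R)\times H^s(\R)$. Here a complex-valued short wave $u$ is coupled to a real-valued long wave $v$, as happens for capillary-gravity waves (see \cite{BOP,CL}).

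The low regularity theory was developed with Bourgain's method \cite{B} by Bekiranov, Ogawa and Ponce \cite{BOP}, Corcho and Linares \cite{CL} and Wu \cite{Wu}. Wu's result covers the part $-1<k-s<2$ of the region
$$
\cA:=\left\{(k,s)\in\R^2:\ k\ge0,\quad -\tfrac34<s<4k,\quad -2<k-s<3\right\}.
$$
The whole region was reached by Correia, Linares and Silva, who also showed that the flow is not $C^2$ outside $\overline{\cA}$ when $\alpha\beta\gamma\neq0$.

\begin{thm}[\cite{CLS}]\label{thm:main}
For every $(k,s)\in\cA$, the Cauchy problem for \eqref{sys} is locally well-posed in $H^k(\R)\times H^s(\R)$.
\end{thm}

Our purpose is to give a simpler proof of this theorem, in the precise form of Theorem \ref{thm:precise} below.

The bilinear estimates for the coupling terms fail in the usual Bourgain spaces when $|k-s|$ is large. In \cite{CLS}, this is overcome by integrating by parts in time. That step creates eight new cubic and quartic terms, and boundary terms which cannot be placed in the Bourgain space at the regularity of the data. The solution is therefore built at a lower regularity and then improved through smoothing estimates. Ban, Chen and Zhang \cite{BCZ} also use normal forms for large $|k-s|$; with the further help of $U^p$-$V^p$ spaces, they reach the boundary of $\cA$, which we do not consider. The scheme of \cite{CLS} has since been applied to other systems \cite{CD}.

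We keep the equation as it is and change the norms. At high frequency, the parabola $\tau=-\xi^2$ and the cubic $\tau=\xi^3$ are far apart, so each linear operator is elliptic near the characteristic curve of the other. This leaves some freedom in the regularity assigned to each unknown there. With a suitable choice, it suffices to estimate the four nonlinear terms of \eqref{sys}, once each. The two coupling terms are dual to the same trilinear form, and both are handled by one elementary computation, with no dyadic decomposition.

The estimates that we quote are the bilinear estimate for the uncoupled KdV equation \cite{KPV}, one Strichartz estimate and the Sobolev product law. No estimate for the coupling terms is taken from the literature.

\begin{nb}
The closest precedent for our approach is the work of Candy, Herr and Nakanishi \cite{CHN} on the Zakharov system, where weights in the temporal frequency take the place of a normal form; see also Sanwal \cite{S}. Changing the weight of a Bourgain space at high modulation is an idea used by Bejenaru and Tao \cite{BT}. The auxiliary $L^2_\xi L^1_\tau$ norm and the splitting of the Duhamel term by modulation come from \cite{B,GTV}, and Lemma \ref{lem:crit} repackages the Cauchy-Schwarz method of \cite{KPV,Tao1}. What we add is the choice of weights for \eqref{sys} and the resulting short proof.
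\end{nb}

Section \ref{sec:method} defines the spaces and states the precise result. Section \ref{sec:red} reduces bilinear estimates to pointwise bounds, which are verified in Section \ref{sec:multi}. The contraction is carried out in Section \ref{sec:lwp}.

\medskip
\noindent\textit{Notation.} We write $\jap{x}=(1+x^2)^{1/2}$, $D=-i\partial_x$ and $\zeta=(\tau,\xi)$, and $\hat f(\zeta)$ is the space-time Fourier transform. We set
$$
d=k-s,\qquad b=\tfrac12+\epsilon,\qquad b'=-\tfrac12+2\epsilon,
$$
where $\epsilon>0$ is small depending on $(k,s)$. The constants in $\lesssim$ and $\sim$ may depend on $k,s,\epsilon,\alpha,\beta,\gamma$.

\section{Description of the method}\label{sec:method}

Let $\lambda=\jap{\tau+\xi^2}$ and $\mu=\jap{\tau-\xi^3}$. The usual Bourgain spaces have the norms
$$
\|u\|_{X^{k,b}}=\|\jap{\xi}^k\lambda^b\hat u\|_{L^2},\qquad \|v\|_{Y^{s,b}}=\|\jap{\xi}^s\mu^b\hat v\|_{L^2}.
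$$
We also use $\|f\|_{W^a}=\|\jap{\xi}^a\hat f\|_{L^2_\xi L^1_\tau}$. By dominated convergence, $W^a$ embeds in the bounded continuous functions from $\R$ to $H^a$. The following facts are classical.

\begin{lem}[\cite{KPV}]\label{lem:kpv}
If $s>-3/4$ and $\epsilon>0$ is sufficiently small, then
$$
\|\partial_x(v_1v_2)\|_{Y^{s,b'}}\lesssim\|v_1\|_{Y^{s,b}}\|v_2\|_{Y^{s,b}}.
$$
\end{lem}

Next, the Strichartz estimate and the transfer principle \cite[Chapter 2]{Tao2} give
\begin{equation}\label{eq:str}
\|u\|_{L^4_tL^\infty_x}\lesssim\|u\|_{X^{0,b}}.
\end{equation}
Finally, the Sobolev product law on $\R$ reads
\begin{equation}\label{eq:prod}
\|fg\|_{H^a}\lesssim\|f\|_{H^{a_1}}\|g\|_{H^{a_2}}\quad\text{if } a_1+a_2>0,\quad a\le\min\{a_1,a_2\},\quad a<a_1+a_2-\tfrac12.
\end{equation}
Applying it to the functions whose Fourier transforms are $\int|\hat f|d\tau$ and $\int|\hat g|d\tau$, we see that \eqref{eq:prod} also holds with $W$ in place of $H$.

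We divide $\cA$ into three strips:
$$
\cA_-:\ -2<d\le-1,\qquad \cA_0:\ -1<d<2,\qquad \cA_+:\ 2\le d<3.
$$
In $\cA_-$ we have $k>1/3$ and $s>4/3$. In $\cA_+$ we have $k>5/4$, and we put $\theta=(3-d)/4\in(0,1/4]$. The elliptic regions of the two equations are
$$
E_u=\{|\tau|>|\xi|^3/10\},\qquad E_v=\{|\tau|\le|\xi|^3/5\}.
$$
We will use without comment that
$$
\lambda\gtrsim\jap{\xi}^3\ \text{ on }E_u,\qquad \mu\sim\jap{\xi}^3\ \text{ on }E_v.
$$
The factors $\jap{\xi}^k$ and $\jap{\xi}^s$ in the Bourgain norms are replaced by the following weights $p(\zeta)$ and $q(\zeta)$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc|cc}
 & p\text{ off }E_u & p\text{ on }E_u & q\text{ off }E_v & q\text{ on }E_v\\ \hline
\cA_- & \jap{\xi}^k\lambda^{1/6} & \jap{\xi}^k\lambda^{1/6} & \jap{\xi}^s & \jap{\xi}^{s-1}\\
\cA_0 & \jap{\xi}^k & \jap{\xi}^k & \jap{\xi}^s & \jap{\xi}^s\\
\cA_+ & \jap{\xi}^k & \jap{\xi}^{k-1}\lambda^{1/6} & \jap{\xi}^s & \jap{\xi}^{s+2-2\theta}(|\tau|+\jap{\xi}^2)^{-1/2}
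\end{array}
$$
In all cases $1\le p\le\jap{\xi}^k\lambda^{1/6}$ and $q\lesssim\jap{\xi}^s\mu^{1/3}$. Moreover,
\begin{equation}\label{eq:lower}
p\gtrsim\jap{\xi}^{k-1/2}\quad\text{and}\quad q\gtrsim\jap{\xi}^s\qquad\text{in }\cA_+.
\end{equation}
The solution spaces $\cX,\cY$ and the spaces $\cX^\flat,\cY^\flat$ for the nonlinearities are defined by
\begin{align*}
\|u\|_{\cX}&=\|p\lambda^b\hat u\|_{L^2}+\|u\|_{W^k}, &
\|F\|_{\cX^\flat}&=\|p\lambda^{b'}\hat F\|_{L^2}+\|\jap{\xi}^k\lambda^{\epsilon-1}\hat F\|_{L^2_\xi L^1_\tau},\\
\|v\|_{\cY}&=\|q\mu^b\hat v\|_{L^2}+\|v\|_{W^s}, &
\|F\|_{\cY^\flat}&=\|q\mu^{b'}\hat F\|_{L^2}+\|\jap{\xi}^s\mu^{\epsilon-1}\hat F\|_{L^2_\xi L^1_\tau}.
\end{align*}
We call the last terms of the $\flat$-norms their \emph{trace parts}. Since $b'=b+\epsilon-1$ and $b>1/2$, Cauchy-Schwarz in $\tau$ shows that the trace part is controlled by the $L^2$ part on any set where $p\gtrsim\jap{\xi}^k$ (resp. $q\gtrsim\jap{\xi}^s$). Together with the upper bounds on $p,q$, Cauchy-Schwarz also gives
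\begin{equation}\label{eq:emb}
X^{k,1}\hookrightarrow\cX,\qquad Y^{s,1}\hookrightarrow\cY,\qquad L^2_tH^k_x\hookrightarrow\cX^\flat,\qquad L^2_tH^s_x\hookrightarrow\cY^\flat.
\end{equation}

\begin{nb}
Here is the motivation for the last row of the table. Multiplying a low frequency $u$ by a $v$ of frequency $N$ costs $N^d$, and one of the three modulations is at least of order $N^3$. With the usual weights, one gains $N^2$ if this modulation belongs to $v$, and $N^{5/2}$ otherwise. To gain $N^3$, we ask for almost one more derivative of $v$ near the parabola, half a derivative less of $u$ near the cubic, and an extra factor $\lambda^{1/6}$ at low frequency. The first row arises in the same way from $\partial_x|u|^2$.
\end{nb}

We can now state the result in full. The equations are understood in the sense of distributions, or equivalently in Duhamel form.

\begin{thm}\label{thm:precise}
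Let $(k,s)\in\cA$ and $r>0$. There is $T=T(r)>0$ such that the following holds whenever $v_0$ is real and $\|u_0\|_{H^k}+\|v_0\|_{H^s}<r$.
\begin{enumerate}
\item System \eqref{sys} has a solution $(u,v)\in C([-T,T];H^k\times H^s)$ with data $(u_0,v_0)$, which depends real-analytically on the data.
\item This solution is the restriction of an element of $\cX\times\cY$, and it is unique in that class.
\item It is an integrated-by-parts strong solution in the sense of \cite[Definition 2.4]{CLS}.
\end{enumerate}
\end{thm}

The last item is included so that the statement contains \cite[Theorem 2.5]{CLS}. It plays no role in the construction.

\section{Reduction to pointwise bounds}\label{sec:red}

Let $\phi_0,\phi_1,\phi_2$ be real polynomials of degree at most $3$. On the hyperplane $\Gamma=\{\zeta_0=\zeta_1+\zeta_2\}$, set
$$
N_j=\jap{\xi_j},\qquad \Xi=\max_jN_j,\qquad \sigma_j=\jap{\tau_j-\phi_j(\xi_j)},
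$$
and let $\sigma_{\max}\ge\sigma_{\rm med}\ge\sigma_{\min}$ be the $\sigma_j$ in decreasing order. Define the \emph{gain} $G>0$ by
$$
G^2=\sum_{\{i,j,l\}=\{0,1,2\}}|\phi_i'(\xi_i)-\phi_j'(\xi_j)|\,\sigma_l+\frac{\sigma_{\max}\sigma_{\rm med}}{\min_jN_j}.
$$

\begin{lem}\label{lem:crit}
Let $m\ge0$ be a measurable function on $\Gamma$ such that $m\lesssim\Xi^C\sigma_{\max}^{1/6}$ for some $C$, and
\begin{equation}\label{eq:adm}
m\lesssim\Xi^{-\kappa}G\quad\text{for some }\kappa>0.
\end{equation}
Then, for all sufficiently small $\epsilon>0$ and all $f_j\ge0$,
$$
\int_\Gamma m\,(\sigma_0\sigma_1\sigma_2)^{b'}f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2)\lesssim\|f_0\|_{L^2}\|f_1\|_{L^2}\|f_2\|_{L^2}.
$$
\end{lem}

\begin{proof}
Since $G^2\ge\sigma_{\max}/\Xi$, we have $m/G\lesssim\Xi^{C+1/2}\sigma_{\max}^{-1/3}$. A weighted geometric mean of this and \eqref{eq:adm} gives $m\lesssim(\Xi\sigma_{\max})^{-\nu}G$ for some $\nu>0$. If $8\epsilon\le\nu$, it follows that
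$$
m\,(\sigma_0\sigma_1\sigma_2)^{b'}\lesssim\sum_{i\ne j}\frac{|\phi_i'(\xi_i)-\phi_j'(\xi_j)|^{1/2}}{(\sigma_i\sigma_j)^b}+\sum_{i,j}\frac1{(N_i\sigma_j)^b}.
$$
Let $K$ be one of the terms on the right, and choose $l\notin\{i,j\}$. By Cauchy-Schwarz, it suffices to bound $\int K^2d\zeta_i$ uniformly in $\zeta_l$.

For the second type of term, integrate in $\tau_i$ and then in $\xi_i$, using $2b>1$. For the first type, use the change of variables
$$
\zeta_i\mapsto\big(\tau_i-\phi_i(\xi_i),\ \tau_j-\phi_j(\xi_j)\big),
$$
whose Jacobian is $|\phi_i'(\xi_i)-\phi_j'(\xi_j)|$. The sum or the difference of the two components is a polynomial in $\xi_i$ of degree at most $3$, whose derivative is this Jacobian up to sign. Hence either $K$ vanishes identically or the map is at most three-to-one, and $\int K^2d\zeta_i\lesssim(\int\jap{y}^{-2b}dy)^2$.
\end{proof}

Since $-b\le b'$, the lemma yields by duality a bilinear estimate with exponent $b$ on the inputs and $b'$ on the output, where $m$ bounds the quotient of the remaining weights. We apply it to finitely many multipliers $m$, none of which depends on $\epsilon$. The bound $m\lesssim\Xi^C\sigma_{\max}^{1/6}$ will always be evident, so only \eqref{eq:adm} is checked.

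We now compute the gain for the coupling terms. A subscript $j$ on $\lambda,\mu,p,q$ means evaluation at $\zeta_j$.

\begin{lem}\label{lem:gain}
Let $\phi_0(\xi)=\phi_1(\xi)=-\xi^2$ and $\phi_2(\xi)=\xi^3$, and write $N=N_2$ and $\Lambda=\lambda_0+\lambda_1$.
\begin{itemize}
\item[(R)] If $\max\{N_0,N_1\}\ge N^2/100$, then
$$
N_0\sim N_1\sim\Xi\gtrsim N^2,\qquad G\gtrsim\Xi^{1/2}+(\Lambda/N)^{1/2}.
$$
\item[(NR)] If $\max\{N_0,N_1\}<N^2/100$, then
$$
\Xi\le N^2,\qquad G\gtrsim N^2+N\Lambda^{1/2},\qquad\text{and}\quad\Lambda\gtrsim N^3\ \text{ if }\zeta_2\notin E_v.
$$
\end{itemize}
\end{lem}

\begin{proof}
By definition,
\begin{equation}\label{eq:G}
G^2\gtrsim|\xi_2|\mu_2+|3\xi_2^2+2\xi_1|\lambda_0+|3\xi_2^2+2\xi_0|\lambda_1+\frac{\Lambda+\mu_2}{N}.
\end{equation}
Subtracting $\tau_1+\xi_1^2$ from $\tau_0+\xi_0^2$, we find
\begin{equation}\label{eq:res}
|\tau_2+\xi_2(\xi_0+\xi_1)|\le\Lambda,\qquad\text{and so}\qquad|\xi_2|\,|\xi_2^2+\xi_2+2\xi_1|\le\Lambda+\mu_2.
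\end{equation}

In case (R), the relations between the frequencies follow from $|N_0-N_1|\le N$. It remains to show that $G^2\gtrsim N_1$. If $|\xi_2|\le1$, then $G^2\gtrsim1+|3\xi_2^2+2\xi_1|\gtrsim N_1$. If $|\xi_2|>1$, then \eqref{eq:G} and \eqref{eq:res} give
$$
G^2\gtrsim|3\xi_2^2+2\xi_1|+|\xi_2^2+\xi_2+2\xi_1|.
$$
The two expressions inside the absolute values differ by $2\xi_2^2-\xi_2\ge\xi_2^2$. Thus $G^2\gtrsim\xi_2^2$, and then $G^2\gtrsim|\xi_1|$ as well.

In case (NR), we have $\xi_2^2>99$ and $|\xi_0|,|\xi_1|\le\xi_2^2/99$. Hence $G^2\gtrsim N\mu_2+N^2\Lambda$ and $|\tau_2|\le\Lambda+|\xi_2|^3/40$. If $\zeta_2\notin E_v$, the latter gives $\Lambda\gtrsim N^3$. If $\zeta_2\in E_v$, then $\mu_2\sim N^3$. Either way, $G^2\gtrsim N^4$.
\end{proof}

In case (NR), therefore, \eqref{eq:adm} holds as soon as $m/G$ is bounded by a negative power of $N$.

\section{Multilinear estimates}\label{sec:multi}

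Throughout this section $(k,s)\in\cA$. All our norms are monotone in the modulus of the Fourier transform. We may thus assume that the Fourier transforms are nonnegative and split the domain of integration freely. The first two proofs use the notation of Lemma \ref{lem:gain}.

\begin{lem}\label{lem:uv}
$\|uv\|_{\cX^\flat}\lesssim\|u\|_{\cX}\|v\|_{\cY}$.
\end{lem}

\begin{proof}
In $\cA_-$, \eqref{eq:prod} gives $\|uv\|_{L^2_tH^k_x}\lesssim\|u\|_{L^2_tH^k_x}\|v\|_{L^\infty_tH^s_x}$, and we conclude by \eqref{eq:emb}. In the other two strips, we bound the $L^2$ part by Lemma \ref{lem:crit} with
$$
m=\frac{p_0}{p_1q_2},\qquad\text{noting that}\quad\frac1{q_2}\lesssim N^{-s}\le N^{3/4}.
$$

\step{Step 1. The strip $\cA_0$.} In case (R), $m\lesssim N^{3/4}\lesssim\Xi^{-1/8}G$. In case (NR), we use $N_0\lesssim N_1N$ and $k\ge0$ to get $m\lesssim N^d\lesssim N^{d-2}G$. The trace part is controlled by the $L^2$ part.

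\step{Step 2. The $L^2$ part in $\cA_+$.}

\case{A} (R) holds or $|\xi_1|\ge|\xi_2|/10$. Then $N_0\lesssim N_1$. If $\zeta_0,\zeta_1\notin E_u$, then $m\lesssim N^{3/4}$, which suffices in both (R) and (NR). Otherwise $\Lambda\gtrsim N_0^3$, and \eqref{eq:lower} gives
$$
p_0/p_1\lesssim N_0^{1/2}+\lambda_0^{1/6}\lesssim\Lambda^{1/6},\qquad\text{so that}\qquad m\lesssim N^{3/4}\Lambda^{1/6}.
$$
Thus $m/G\lesssim N^{-1/4}$ in case (NR), and $m/G\lesssim N^{5/4}\Lambda^{-1/3}\lesssim\Xi^{-3/8}$ in case (R).

\case{B} (NR) holds and $|\xi_1|<|\xi_2|/10$. Then $N_0\sim N$, and there are three possibilities.
\begin{enumerate}
\item $\zeta_0\in E_u$. Then $m\lesssim N^{d-1}\lambda_0^{1/6}$ and $G\gtrsim N\lambda_0^{1/2}\gtrsim N^2\lambda_0^{1/6}$, so $m/G\lesssim N^{d-3}$.
\item $\zeta_0\notin E_u$ and $\zeta_2\in E_v$. By \eqref{eq:res}, $|\tau_2|\lesssim\Lambda+N^2$. Therefore
$$
m\lesssim N^{d-2+2\theta}(\Lambda+N^2)^{1/2}\lesssim N^{d-3+2\theta}G=N^{-2\theta}G.
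$$
\item $\zeta_0\notin E_u$ and $\zeta_2\notin E_v$. Then
$$
|\tau_1|\ge|\xi_2|^3/5-|\xi_0|^3/10\ge|\xi_2|^3/20.
$$
So $\zeta_1\in E_u$, $\lambda_1\gtrsim N^3$ and $p_1\gtrsim N^{1/2}$. Thus $m\lesssim N^{d-1/2}$ and $G\gtrsim N^{5/2}$, which gives $m/G\lesssim N^{d-3}$.
\end{enumerate}

\step{Step 3. The trace part in $\cA_+$.} Off $E_u$, it is controlled by the $L^2$ part. On $E_u$, we have $\jap{\xi}^k\lambda^{\epsilon-1}\lesssim\jap{\xi}^{k-3+3\epsilon}\le\jap{\xi}^s$, and $\|uv\|_{W^s}\lesssim\|u\|_{W^k}\|v\|_{W^s}$ by \eqref{eq:prod}.
\end{proof}

\begin{lem}\label{lem:uu}
$\|\partial_x(u\bar w)\|_{\cY^\flat}\lesssim\|u\|_{\cX}\|w\|_{\cX}$.
\end{lem}

\begin{proof}
In $\cA_+$ we have $s+1\le k-1$, so $\|u\bar w\|_{L^2_tH^{s+1}_x}\lesssim\|u\|_{L^2_tH^{k-1}_x}\|w\|_{L^\infty_tH^k_x}$, and we conclude by \eqref{eq:emb}. In the other two strips, we place $u$ at $\zeta_0$, $w$ at $\zeta_1$ and the output at $\zeta_2$. The multiplier for the $L^2$ part is
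$$
m=\frac{Nq_2}{p_0p_1}\le\frac{N^{s+1}}{(N_0N_1)^k}.
$$

\case{A} (R) holds. Since $s+1>0$, we have $m\lesssim\Xi^{(s+1)/2-2k}\lesssim\Xi^{(s-4k)/2}G$.

\case{B} (NR) holds. We use $N_0N_1\gtrsim N$. In $\cA_0$, this gives $m\lesssim N^{1-d}\lesssim N^{-1-d}G$. In $\cA_-$, if $\zeta_2\in E_v$, then $m\lesssim N^{-d}\lesssim N^{-2-d}G$. If $\zeta_2\notin E_v$, then $\Lambda\gtrsim N^3$, so that
$$
m\lesssim N^{1-d}\Lambda^{-1/6}\lesssim N^{1/2-d},\qquad G\gtrsim N^{5/2},
$$
and again $m\lesssim N^{-2-d}G$.

\smallskip
The trace part needs an argument only in $\cA_-$ and on $E_v$. There $|\xi|\jap{\xi}^s\mu^{\epsilon-1}\lesssim\jap{\xi}^{s-2+3\epsilon}$. We have $s-2<k$, and $s<\frac13(4k)+\frac23(k+2)$ gives $s-2<2k-\frac12$. Hence $\|u\bar w\|_{W^{s-2+3\epsilon}}\lesssim\|u\|_{W^k}\|w\|_{W^k}$ by \eqref{eq:prod}.
\end{proof}

It remains to see that the new weights are compatible with the two self-interactions.

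\begin{lem}\label{lem:vv}
$\|\partial_x(v_1v_2)\|_{\cY^\flat}\lesssim\|v_1\|_{\cY}\|v_2\|_{\cY}$.
\end{lem}

\begin{proof}
In $\cA_0$, this is Lemma \ref{lem:kpv}. In the other strips, we place $v_j$ at $\zeta_j$ and the output at $\zeta_0$. By symmetry we assume $|\xi_1|\ge|\xi_2|$, so that $\Xi\sim N_1$.

\step{Step 1. The strip $\cA_+$.} By \eqref{eq:lower}, $\cY\hookrightarrow Y^{s,b}$ and only the $L^2$ part has to be bounded. Lemma \ref{lem:kpv} does this except where $\zeta_0\in E_v$ and $|\xi_0|\ge1$. On that set, if $6\epsilon\le\theta$,
$$
|\xi_0|\,q_0\,\mu_0^{b'}\lesssim N_0^{s+3/2-\theta}\jap{\tau_0}^{b'}.
$$
We therefore apply Lemma \ref{lem:crit} with $\phi_0=0$, $\phi_1=\phi_2=\xi^3$ and $m=N_0^{s+3/2-\theta}(N_1N_2)^{-s}$. Since
$$
|\xi_1^3+\xi_2^3|=|\xi_0|(\xi_1^2-\xi_1\xi_2+\xi_2^2)\ge|\xi_0|\max\left\{\tfrac14\xi_0^2,\tfrac34\xi_1^2\right\}
$$
and $|\tau_0|\le|\xi_0|^3/5$, we have
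$$
\mu_1+\mu_2\ge|\xi_1^3+\xi_2^3|-|\tau_0|\ge\tfrac15|\xi_1^3+\xi_2^3|\gtrsim N_0N_1^2.
$$
Consequently $G^2\gtrsim(\xi_2^2+N_2^{-1})(\mu_1+\mu_2)\gtrsim N_0N_1^2N_2^2$. As $s+1>1/4\ge\theta$,
$$
m/G\lesssim N_0^{s+1-\theta}(N_1N_2)^{-s-1}\lesssim\Xi^{-\theta}.
$$

\step{Step 2. The strip $\cA_-$.} Now $\cY\hookrightarrow Y^{s-1,b}$ and $Y^{s,b'}\hookrightarrow\cY^\flat$. We bound the $Y^{s,b'}$ norm.

\case{A} For some $j\in\{1,2\}$, $\zeta_j\notin E_v$ and $|\xi_j|\ge|\xi_1|/3$. Then $N_0^s\lesssim N_0^{s-1}N_j$, and the part of $\jap{D}v_j$ off $E_v$ is bounded in $Y^{s-1,b}$ by $\|v_j\|_{\cY}$. The estimate follows from Lemma \ref{lem:kpv} at regularity $s-1$.

\case{B} Otherwise, $\zeta_1\in E_v$. We apply Lemma \ref{lem:crit} with all $\phi_j=\xi^3$ and
$$
m=N_0^{s+1}(N_1N_2)^{1-s}\lesssim N_1^2.
$$
If $|\xi_2|<|\xi_1|/3$, then $|\xi_0^2-\xi_2^2|\ge\xi_1^2/3$ and $G^2\gtrsim(\xi_1^2+N_1^{-1})\mu_1\gtrsim N_1^5$. If $|\xi_2|\ge|\xi_1|/3$, then $\zeta_2\in E_v$ and $G^2\ge\mu_1\mu_2/N_1\gtrsim N_1^5$. In both cases $m\lesssim\Xi^{-1/2}G$.
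\end{proof}

\begin{lem}\label{lem:uuu}
$\|u_1\bar u_2u_3\|_{\cX^\flat}\lesssim\|u_1\|_{\cX}\|u_2\|_{\cX}\|u_3\|_{\cX}$.
\end{lem}

\begin{proof}
Since $k\ge0$, the weight $\jap{\xi}^k$ can be moved to the factor with the largest frequency. By Plancherel and H\"older,
$$
\|u_1\bar u_2u_3\|_{L^2_tH^k_x}\lesssim\sum_j\|u_j\|_{L^\infty_tH^k_x}\prod_{i\ne j}\|u_i\|_{L^4_tL^\infty_x}.
$$
We conclude by \eqref{eq:str}, \eqref{eq:emb} and $\cX\hookrightarrow X^{0,b}\cap W^k$.
\end{proof}

\begin{nb}\label{nb:local}
The four lemmas show that the convolutions defining the nonlinear terms converge absolutely almost everywhere. By dominated convergence, each term is the limit of the ordinary products obtained by truncating its factors to $|\xi|\le n$. In particular, its restriction to a time interval depends only on the restrictions of the factors.
\end{nb}

\section{Local well-posedness}\label{sec:lwp}

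Our weights are discontinuous in $\tau$, so we arrange the linear estimate in such a way that no time cutoff is applied to a general element of $\cX$ or $\cY$.

\begin{lem}\label{lem:lin}
Let $(Z,a,\phi)$ be $(\cX,k,-\xi^2)$ or $(\cY,s,\xi^3)$, and let $0<T\le1$. There is a linear map $(f_0,F)\mapsto f$ from $H^a\times Z^\flat$ to $Z$ such that
$$
f_t-i\phi(D)f=F\ \text{ for }|t|<T,\qquad f(0)=f_0,\qquad\|f\|_Z\lesssim\|f_0\|_{H^a}+T^{\epsilon/4}\|F\|_{Z^\flat},
$$
uniformly in $T$. When $Z=\cY$, it preserves real-valuedness.
\end{lem}

\begin{proof}
Let $R=T^{-1/4}$, and split $F=F_1+F_2$, where $\hat F_1$ is the restriction of $\hat F$ to $|\tau-\phi(\xi)|\le R$. Define $g$ by $\hat g=\hat F_2/(i(\tau-\phi(\xi)))$. Directly from the definition of the norms,
$$
\|g(0)\|_{H^a}\lesssim\|g\|_Z\lesssim R^{-\epsilon}\|F\|_{Z^\flat},\qquad\|F_1\|_{L^\infty_tH^a_x}\lesssim\|F_1\|_{W^a}\lesssim R\|F\|_{Z^\flat}.
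$$
Fix a real $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set
$$
h(t)=f_0-g(0)+\int_0^t\mathbf 1_{[-T,T]}(t')e^{-it'\phi(D)}F_1(t')\,dt',\qquad f=g+\eta(t)e^{it\phi(D)}h(t).
$$
Then $f$ solves the stated problem. By \eqref{eq:emb},
$$
\|f-g\|_Z\lesssim\|\eta h\|_{H^1_tH^a_x}\lesssim\|f_0\|_{H^a}+(R^{-\epsilon}+T^{1/2}R)\|F\|_{Z^\flat},
$$
which gives the bound. For $\phi=\xi^3$, each operation above preserves real functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
\textit{Step 1. Existence and analyticity.} We work in the real Banach space of pairs $z=(u,v)\in\cX\times\cY$ with $v$ real. Let $\Theta(z)$ be the pair given by Lemma \ref{lem:lin} for the data $(u_0,v_0)$ and the right-hand sides
$$
-i(\alpha uv+\beta|u|^2u),\qquad\partial_x\left(\gamma|u|^2-\tfrac12v^2\right).
$$
By Lemmas \ref{lem:uv}--\ref{lem:uuu}, $\Theta$ is a continuous polynomial in $(u_0,v_0,z)$, and for $\|z\|\le\rho$,
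$$
\|\Theta(z)\|\le Cr+CT^{\epsilon/4}(\rho^2+\rho^3),\qquad\|D_z\Theta(z)\|\le CT^{\epsilon/4}(\rho+\rho^2).
$$
Take $\rho=2Cr$ and then $T=T(r)$ small. Then $\Theta$ is a contraction of the closed ball of radius $\rho$ into its interior. Its fixed point solves \eqref{sys} for $|t|<T$, and it is real-analytic in the data by the implicit function theorem. Since $\cX\times\cY\hookrightarrow W^k\times W^s$, this proves (1).

\step{Step 2. Uniqueness.} Let $z,\tilde z\in\cX\times\cY$ solve \eqref{sys} on an interval $I$ and agree at $t_0\in I$. Let $J=I\cap[t_0-T',t_0+T']$ with $T'\le1$, and let $\|\cdot\|_J$ be the infimum of the $\cX\times\cY$ norms of all extensions from $J$. Write the difference of the nonlinearities as a real-linear expression in $z-\tilde z$, with coefficients depending on $z$ and $\tilde z$. By Remark \ref{nb:local}, we may replace $z-\tilde z$ in this expression by any of its extensions from $J$. Lemma \ref{lem:lin}, translated to $t_0$, then produces another extension, by uniqueness for the linear equations. Hence
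$$
\|z-\tilde z\|_J\le C'(T')^{\epsilon/4}\|z-\tilde z\|_J,
$$
where $C'$ depends only on $\|z\|+\|\tilde z\|$. Thus $z=\tilde z$ on $J$ for a small $T'$ independent of $t_0$, and so on all of $I$. This proves (2).

\step{Step 3. The integrated-by-parts formulation.} In terms of the profiles $e^{it\xi^2}\mathcal F_xu$ and $e^{-it\xi^3}\mathcal F_xv$, each coupling term in Duhamel's formula is a constant, or a constant times $\xi$, multiplied by
$$
\int_0^t\!\int e^{it'\Phi(\xi,\xi_1)}f(t',\xi_1)\,g(t',\xi-\xi_1)\,d\xi_1dt'.
$$
Here $\Phi$ is the resonance function, and $f,g$ are profiles or reflected conjugates of profiles. The equations of \cite[Definition 2.4]{CLS} are obtained by integrating by parts in $t'$ and substituting the system for $\partial_tf$ and $\partial_tg$. This is done on a region where $|\xi_1|\le100|\xi|$ and $|\xi|$ exceeds a large threshold, so that $|\Phi|\ge1$. We only need to justify this operation for our solution.

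For $\xi$ in a bounded set, the region involves bounded frequencies only, and $p,q\gtrsim1$ at such frequencies. There the profiles belong to $H^b_tL^2_\xi$, and each nonlinear term belongs to $H^{b-1}_tL^2_\xi$. Since $1/2<b<1$, we have $H^b_t\cdot H^{b-1}_t\subset H^{b-1}_t$ and $\mathbf 1_{[0,t]}\in H^{1-b}_t$. Every term in the integration by parts formula is therefore continuous in $f,g\in H^b_tL^2_\xi$, and the formula extends from smooth functions by density. The substitution is an identity in $H^{b-1}_tL^2_\xi$ on $(-T,T)$. This proves (3).
\end{proof}

\end{document}
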